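# Learning Many States from Neighbors' Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian agents each receive one private signal and then repeatedly observe their neighbors' actions. With two states and two actions, Mossel, Sly, and Tamuz proved that large networks learn the correct action even from bounded signals. We study arbitrary finite sets of states and actions. When myopic agents guess one of $k$ equally likely states and private beliefs have a density, learning is guaranteed on all large connected undirected networks if and only if $k\le3$. For every $k$, it is guaranteed on networks of large diameter. The positive results follow from a welfare bound that allows general payoffs, strategic agents, and locally correlated side information. In three broad classes of environments the bound is exact. There, learning is guaranteed if and only if the prior, conditioned on any event that leaves the correct action in doubt, is not a cascade belief.

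**Keywords:** social learning; networks; repeated actions; bounded signals; consensus.

## 1. Introduction

In the network learning model of Gale and Kariv (2003), a population faces the same decision in every period. Everyone has the same preferences and starts with a private signal about an unknown state. Payoffs are not observed, so all later information comes from watching neighbors. Imitation pushes behavior toward consensus. Is the consensus of a large society correct?

Mossel, Sly, and Tamuz (2014, 2015) answered this question for two equally likely states and two actions. If private beliefs are nonatomic, myopic agents learn on all large connected undirected networks, and strategic agents learn when degrees are also bounded. Signals may be arbitrarily weak. To our knowledge, whether these conclusions survive with more states and actions has remained open.

Their argument uses the binary structure twice. First, it shows that all agents end up with the same set of optimal actions. With three actions, neighbors could instead be linked by a chain of different indifferences. Second, it amplifies an imperfect consensus by a majority vote over nearly independent copies. With many states, a consensus may say nothing about some pairs of states, however many copies are available.

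The conclusion itself can fail. With four states, a well-connected agent may learn from her neighbors only that the state is 1 or 2. She then uses her own signal to choose between the two, and everyone follows her. We construct such an example. We also show that on networks of large diameter the only obstacles to learning come from finitely many beliefs, namely the prior conditioned on subsets of states.

**Stationary events.** A belief is stationary if some action stays optimal after almost every signal. Call a set of states stationary if the prior conditioned on it is stationary. Theorem 1 says that learning is guaranteed exactly when the correct action is constant on every stationary set. The guarantee covers all networks of large diameter in which observation is locally reciprocated, all equilibria, and all weakly dependent side information. The theorem applies to payoffs without three-way ties, to myopic classification problems, and to general payoffs under normal signals.

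**Guessing the state.** The direct extension of the binary model asks agents to name one of $k$ equally likely states. No set of two or more states is then stationary, so networks of large diameter learn however weak the signals are. Theorem 2 shows that size can replace diameter when $k\le3$, and cannot when $k\ge4$.

**Methodology.** The positive results rest on Theorem 3, a bound on long-run welfare. We record the joint law of beliefs and actions along a long path, discarding the rest of the network. The limits of these laws form a compact set on which shifting along the path acts continuously. At a recurrent point of the shift, there are arbitrarily remote agents whose final beliefs are almost determined by their own surroundings. They also know the global consensus. These two facts are compatible only if they have learned everything that infinitely many independent copies of the consensus would reveal, which is a partition of the states.

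**Related literature.** The closest papers are Mossel, Sly, and Tamuz (2014, 2015). We use two of their ideas. An agent whose action settles reveals too little about a nonatomic signal to remain indifferent, and a consensus is nearly independent of distant local information, given the state. They also use compactness, for rooted graphs and equilibria. Gale and Kariv (2003), Rosenberg, Solan, and Vieille (2009), and Mueller-Frank (2013) treat general decision problems and establish agreement between neighbors up to indifference. Our regret estimate and imitation step are versions of arguments of Rosenberg, Solan, and Vieille.

Mossel, Mueller-Frank, Sly, and Tamuz (2020) derive information aggregation from agreement when signals are unbounded, and their supplement considers more states and actions. For bounded signals their general conclusion is the weaker property of information diffusion. Arieli and Mueller-Frank (2017) obtain learning when actions are rich enough to reveal beliefs. Luo and Wolitzky (2026) prove folk theorems for social learning. Here the discount factor stays fixed as the network grows.

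Kartik, Lee, Liu, and Rappoport (2024) study general decision problems in which each agent acts once. We use their notion of a stationary belief and their technique of deducing learning from a welfare bound, through compactness of distributions of beliefs. Their bound is an infimum over all Bayes-plausible distributions of stationary beliefs. In the environments of Theorem 1, ours involves only distributions generated by partitions of the states. This difference is what permits complete learning from bounded signals.

## 2. Model

The state $\omega$ is drawn from a full-support prior $\mu$ on a finite set $\Omega$. The action set $A$ is finite, and the common utility is $u:A\times\Omega\to[0,1]$. For a belief $p\in\Delta\Omega$, let $u(a,p)$ be expected utility, and set
$$U(p)=\max_a u(a,p),\qquad c(p)=\arg\max_a u(a,p),\qquad D_a=\{p:a\in c(p)\}.$$

Given $\omega$, the signals $s_i$ are i.i.d. on a standard Borel space, with density $f(\cdot\mid\omega)>0$. The *private belief* $\ell(s)\in\Delta\Omega$ is the vector $f(s\mid\cdot)$, normalized to sum to one. The Bayesian update of $p$ after $s$ is written $p_s$, or $p_\ell$ when $\ell=\ell(s)$. We maintain the following assumption.

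**Assumption 1.**

(i) If $a\ne b$ both lie in $c(p)$, then $u(a,\omega)\ne u(b,\omega)$ for some $\omega$ in the support of $p$.

(ii) For every nonzero $v\in\mathbb R^\Omega$, we have $\ell(s)\cdot v\ne0$ almost surely.

Part (i) holds for generic payoffs. It gives each state a unique correct action $a^*(\omega)$. With two states, part (ii) says that private beliefs are nonatomic, and learning can fail without it (Mossel, Sly, and Tamuz, 2014, Example A.1).

**The network.** There are finitely or countably many agents. Agent $i$ observes a finite set $N(i)$ that contains $i$. The resulting directed graph is strongly connected. It is also *$L$-locally connected*: whenever $j\in N(i)$, there is a directed path of length at most $L$ from $j$ to $i$. Undirected networks have $L=1$. Distance $d$ and diameter ignore the directions of edges. Balls are finite, so every infinite network has infinite diameter.

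**Side information.** Agent $i$ may also initially observe a variable $y_i$ with values in a standard Borel space. Given $\omega$, the family $y=(y_i)$ is independent of the signals. Its members may be correlated, subject to
$$|\operatorname{Cov}(\phi(y_I),\psi(y_J)\mid\omega)|\le\beta(r)\tag{1}$$
for all finite sets $I,J$ at distance at least $r$ and all measurable $[0,1]$-valued $\phi,\psi$. Here $\beta$ is a fixed nonincreasing function, with $\beta(r)=1$ for $r<1$ and $\beta(r)\to0$ as $r\to\infty$. Conditionally independent side information, including none at all, always satisfies (1).

**The game.** In each period $t=1,2,\dots$, agents act simultaneously. Agent $i$ chooses $a_i(t)$ knowing $s_i$, $y_i$, an independent private randomization device $\xi_i$, and the earlier actions of $N(i)$. Her belief is $p_i(t)$. For a discount factor $\delta\in(0,1)$, an equilibrium is a Nash equilibrium with payoffs $\sum_t\delta^{t}u(a_i(t),\omega)$. For $\delta=0$, the myopic case, it is a profile with $a_i(t)\in c(p_i(t))$ almost surely for all $i,t$.

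**Learning.** We fix the *environment* $(\mu,u,f,\delta,L,\beta)$. A *society* consists of a network, side information, and an equilibrium. It *learns* on the event that every agent takes $a^*(\omega)$ in all but finitely many periods. Learning is *guaranteed* if
$$\lim_{m\to\infty}\ \inf_{\text{societies of diameter}\ \ge m}\mathbb P(\text{the society learns})=1.$$
In that case every infinite society learns almost surely, and large societies of bounded degree learn with probability tending to one.

## 3. A Characterization of Learning

For a nonempty $E\subseteq\Omega$, write $\mu_E=\mu(\cdot\mid E)$.

**Definition 1.** The set $E$ is *stationary* if there is an action $a$ such that $(\mu_E)_s\in D_a$ for almost every $s$.

Singletons are stationary. Each condition in the next definition controls the chains of indifference mentioned in the introduction.

**Definition 2.** The environment is *regular* if at least one of the following holds.

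- **(R1)** No belief has three optimal actions.
- **(R2)** Agents are myopic, $\ell(s)$ has a Lebesgue density on $\Delta\Omega$, and payoffs have the *classification* form $u(a,\omega)=w(\omega)\mathbf 1\{a=a^*(\omega)\}$ with $w>0$.
- **(R3)** For each nonempty $E$, the support of the distribution of $(\mu_E)_s$ contains a vertex of $\Delta\Omega$.

**Theorem 1.** *In a regular environment, learning is guaranteed if and only if $a^*$ is constant on every stationary set.*

Necessity is simple. If side information tells everyone that the state lies in a stationary set, it is an equilibrium for all agents to take one action forever.

The substance of the theorem is that no other belief needs to be checked. With bounded signals, every belief sufficiently close to a vertex is stationary, and agents who act once can herd at such beliefs (Smith and Sørensen, 2000). Repeated observation on a network of large diameter overcomes all of these herds. Section 5 explains why.

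## 4. Applications

### 4.1. Classifying and Guessing the State

Under classification payoffs, each state only has to be compared with the states that favor one wrong action. Let $\Omega_a=\{\omega:a^*(\omega)=a\}$.

**Proposition 1.** *In a regular environment with classification payoffs, learning is guaranteed if and only if, for every $\omega$ and every $a\ne a^*(\omega)$,*
$$\mu(\omega)w(\omega)f(s\mid\omega)>\sum_{\omega'\in\Omega_a}\mu(\omega')w(\omega')f(s\mid\omega')\quad\text{with positive probability.}\tag{2}$$

Every two-action problem satisfies (R1) and takes the classification form after subtracting $\min_a u(a,\omega)$. Proposition 1 therefore covers two actions with any number of states and any discount factor. The learning theorem of Mossel, Sly, and Tamuz (2015) is a special case.

Now let $A=\Omega=\{1,\dots,k\}$, with a uniform prior and $u(a,\omega)=\mathbf 1\{a=\omega\}$. Condition (2) holds automatically, because one probability density cannot lie below a different one almost everywhere.

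**Theorem 2.** *Suppose myopic agents without side information guess one of $k\ge2$ equally likely states on a connected undirected network, and private beliefs have a density.*

(a) *For every $k$, the probability of learning tends to one with the diameter, uniformly over networks. It equals one on every infinite network.*

(b) *If $k\le3$, it tends to one with the number of agents, uniformly over networks.*

(c) *For every $k\ge4$, there are such signals, with bounded likelihood ratios, for which the star with $n$ leaves fails to learn with probability at least $1/(4k)-o(1)$.*

The case $k=2$ is due to Mossel, Sly, and Tamuz (2014). A large network of small diameter has an agent with many neighbors. With at most three states, their first actions tell her the state. With four, they may tell her only a set of states, and her own signal can then decide for everyone.

### 4.2. Ordered Actions and Normal Signals

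Suppose $A\subset\mathbb R$ and utility is strictly concave in the action in each state. Expected utility is then strictly concave, so (R1) holds and Theorem 1 applies at every discount factor.

**Example 1.** Let $A=\Omega=\{1,2,3\}$, with a uniform prior and quadratic loss. Neither $\{1,2\}$ nor $\{2,3\}$ is stationary, since that would require one signal density to lie below another. Write $f_\omega=f(s\mid\omega)$. The set $\{1,3\}$ is stationary exactly when $2|f_3-f_1|\le f_1+f_3$ almost everywhere. The set $\Omega$ is stationary exactly when $2|f_3-f_1|\le f_1+f_2+f_3$ almost everywhere. The first condition implies the second. Thus learning is guaranteed if and only if an isolated agent sometimes departs from action 2.

Normal signals need no restriction on payoffs beyond Assumption 1(i). Let $s\sim\mathcal N(m_\omega,\Sigma)$ in any dimension, with distinct means and nonsingular $\Sigma$. Assumption 1(ii) holds because a nontrivial linear combination of the densities is a nonzero analytic function. Choose $z$ so that the numbers $m_\omega^\top\Sigma^{-1}z$ are distinct. Along $s=xz$ with $x\to\infty$, every posterior $(\mu_E)_s$ tends to a vertex. Posteriors are continuous in $s$ and signals have full support, so (R3) holds.

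## 5. Worst-Case Welfare and the Logic of Theorem 1

In every society, the long-run payoff $V=\lim_t\mathbb E\,u(a_i(t),\omega)$ exists and is the same for all agents (Lemma 2). Define
$$V_*=\lim_{m\to\infty}\ \inf_{\text{societies of diameter}\ \ge m}V.$$

Let $\mathcal T=\bigcup_{a\ne b}(D_a\cap D_b)$ be the set of beliefs with a tie. It is a finite union of polytopes. A *region* is either a set $D_a$ or the convex hull of a connected component of $\mathcal T$. There are finitely many regions, and each is compact and convex.

Call $E$ a *trap* if some region contains $(\mu_E)_s$ for almost every $s$. Every stationary set is a trap. The value of a partition $\Pi$ of $\Omega$ is
$$W(\Pi)=\sum_{E\in\Pi}\mu(E)U(\mu_E).$$

**Theorem 3.** *In every environment,*
$$\min_{\Pi\text{ a partition into traps}}W(\Pi)\ \le\ V_*\ \le\ \min_{\Pi\text{ a partition into stationary sets}}W(\Pi).$$
*In a regular environment, the second inequality is an equality.*

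When $a^*$ is constant on stationary sets, the right side is the full-information payoff. This yields Theorem 1.

The proof of the lower bound has three steps. First, although agents might disagree about optimal actions, they all know a random region $Z$ that contains everyone's final belief.

Second, compactness and recurrence produce a limiting agent whose final belief $p$ is independent of $Z$ given the state. She knows $Z$, so $Z$ is also independent of the state given $p$.

Third, these two independence relations force $p$ to reveal the conditional law of $Z$ given the true state. Group together the states in which this law is the same. The limiting agent knows her cell $E$ of the resulting partition, and within that cell $Z$ is uninformative. Averaging her belief given only $E$, $Z$, and her signal shows that $(\mu_E)_s\in Z$. Thus each cell is a trap, and she earns at least the value of the partition. Imitation carries that payoff to everyone else.

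## 6. Concluding Remarks

We note three limits of the results.

First, outside regular environments we do not know whether the upper bound in Theorem 3 is always attained. The lower bound still guarantees learning whenever $a^*$ is constant on every trap.

Second, the necessity part of Theorem 1 uses side information. Without it, a particular network may learn even when the criterion fails. The counterexample in Theorem 2(c) uses no side information.

Third, the compactness argument gives no rate of convergence in the diameter.

# Appendices

Appendix A proves Theorem 3 and then Theorem 1. Appendix B proves Proposition 1 and Theorem 2.

## A. General Results

Write $\operatorname{reg}(a,p)=U(p)-u(a,p)$ and $\ell_i=\ell(s_i)$. Fix an order on $A$.

### A.1. Estimates That Are Uniform over Societies

**Lemma 1.** *There is a function $\rho$, depending only on the environment, with $\rho(\varepsilon)\to0$ as $\varepsilon\to0$, such that the following hold in every society, for all $i$, $T\le t$, and $\varepsilon>0$.*

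(a) $\sum_{\tau\ge1}\mathbb E\operatorname{reg}(a_i(\tau),p_i(\tau))\le\delta/(1-\delta)^2$.

(b) *For $a\ne b$,*
$$\mathbb P\big(a_i(\tau)=a\text{ for }T\le\tau\le t,\ \operatorname{reg}(a,p_i(t))<\varepsilon,\ \operatorname{reg}(b,p_i(t))<\varepsilon\big)\le|A|^T\rho(\varepsilon).$$

(c) *Under (R2), for every $b$,*
$$\mathbb P\big(a_i(\tau)\ne b\text{ for }T\le\tau\le t,\ \operatorname{reg}(b,p_i(t))<\varepsilon\big)\le|A|^T\rho(\varepsilon).$$

**Proof.** *(Part a)* This is immediate if $\delta=0$. Otherwise let $v_t=\mathbb E\,U(p_i(t))$ and $\pi_t=\mathbb E\,u(a_i(t),\omega)\le v_t$. The sequence $v_t\in[0,1]$ is nondecreasing. The agent could choose an action in $c(p_i(t))$ in period $t$ and repeat it forever. This deviation is unprofitable, so
$$v_t-\pi_t\le\sum_{n\ge1}\delta^n(\pi_{t+n}-v_t)\le\sum_{n\ge1}\delta^n(v_{t+n}-v_t).$$
Summing over $t$ gives at most $\sum_n n\delta^n=\delta/(1-\delta)^2$.

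*(A representation of beliefs)* Let $e=(y,\xi,(s_j)_{j\ne i})$, which is independent of $s_i$ given $\omega$. For $h\in A^{t-1}$, consider the auxiliary play in which $i$ is forced to take the actions $h$ while everyone else follows her strategy. Let $O^h$ consist of $y_i$, $\xi_i$, and the actions that $i$ observes before period $t$ in this play. Both $O^h$ and $q^h=\mathbb P(\omega\in\cdot\mid O^h)$ are functions of $e$.

Let $B_h$ be the event that her first $t-1$ actual actions are $h$. It occurs exactly when her strategy, applied to $s_i$ and the auxiliary observations, prescribes $h$. Hence $B_h$ belongs both to $\sigma(s_i,O^h)$ and to her actual information in period $t$. These $\sigma$-algebras have the same trace on $B_h$. Bayes' rule gives
$$p_i(t)=(q^h)_{\ell_i}\quad\text{almost surely on }B_h.\tag{3}$$

*(Part b)* Put $g=u(a,\cdot)-u(b,\cdot)$. By Assumption 1(i) and compactness, there is $\kappa>0$ such that, for all $a\ne b$ and all $p$,
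$$\max\Big\{\operatorname{reg}(a,p),\ \operatorname{reg}(b,p),\ \sum_\omega p(\omega)|g(\omega)|\Big\}\ge\kappa.$$
Let $\varepsilon<\kappa$. On the event in (b), the belief $p=p_i(t)$ satisfies $|p\cdot g|<\varepsilon$ and $\sum_\omega p(\omega)|g(\omega)|\ge\kappa$.

That event is covered by at most $|A|^T$ events $B_h$. For each of them, set $v(\omega)=q^h(\omega)g(\omega)$. On its intersection with the event in (b), equation (3) gives $v\ne0$ and $|\ell_i\cdot v|\le(\varepsilon/\kappa)\|v\|_1$. Since $v$ is independent of $\ell_i$ given $\omega$, the intersection has probability at most
$$\max_\omega\sup_{\|v\|_1=1}\mathbb P\big(|\ell_i\cdot v|\le\varepsilon/\kappa\mid\omega\big).\tag{4}$$
This tends to zero with $\varepsilon$. Otherwise, a convergent sequence of unit vectors and the reverse Fatou lemma would give a unit vector $v$ with $\mathbb P(\ell_i\cdot v=0)>0$, contrary to Assumption 1(ii).

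*(Part c)* Let $u_0=\min_pU(p)>0$ and $\varepsilon<u_0$. If $\Omega_b$ is empty or equals $\Omega$, the event is null. Otherwise, put $x=\ell_i(\Omega_b)$, and let $\ell'$ and $\ell''$ be $\ell_i$ conditioned on $\Omega_b$ and on its complement. Part (b) with $T=t$ shows that a myopic agent almost surely has a unique optimal action in each period.

Fix $h\in A^{T-1}$. Extend it recursively to a random string $\hat h\in A^{t-1}$ by appending, to the current string $h'$, the first maximizer of
$$\sum_{\omega\in\Omega_a}w(\omega)q^{h'}(\omega)\ell''(\omega)\quad\text{over }a\ne b.$$
The string $\hat h$ is a function of $(e,\ell'')$. On the intersection of $B_h$ with the event in (c), induction using (3) shows that $\hat h$ is almost surely the agent's actual string. On this intersection, therefore,
$$\frac{u(b,p_i(t))}{\max_{a\ne b}u(a,p_i(t))}=\frac{x}{1-x}\,Y,$$
where $Y$ is a function of $(e,\ell',\ell'')$. The denominator on the left equals $U(p_i(t))$, so the ratio lies in $(1-\varepsilon/u_0,1]$. Thus $\log\frac{x}{1-x}$ lies in an interval of length $-\log(1-\varepsilon/u_0)$ determined by $(e,\ell',\ell'')$.

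The conditional law of $\log\frac{x}{1-x}$ given $(\omega,e,\ell',\ell'')$ does not depend on $e$. It is almost surely nonatomic, because $\ell_i$ has a density. The largest mass that it gives to an interval of this length tends to zero with $\varepsilon$, and so does the expectation of that mass. This expectation depends only on the environment and $b$. Summing over $h$ gives the required bound.

For small $\varepsilon$, take $\rho(\varepsilon)$ to be (4), or under (R2) the maximum of (4) and these expectations. For other $\varepsilon$, take $\rho(\varepsilon)=1$. ∎

### A.2. Agreement on a Region

Consider a countable strongly connected graph with finite neighborhoods $N(i)\ni i$, and a joint law of
$$\big(\omega,\ (\ell_i,(p_i(t),a_i(t))_{t\ge1})_i\big),$$
where $\ell_i,p_i(t)\in\Delta\Omega$ and $a_i(t)\in A$. For $t\le\infty$, let $X_i(t)$ consist of $\ell_i$ and the beliefs and actions of $i$ through period $t$. Let $\mathcal G_i(t)$ be generated by $X_i(t)$ and the actions of $N(i)$ before $t$. Call the law a *system* if:

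- **(S1)** Each $(\omega,\ell_i)$ has the law of $(\omega,\ell(s))$, and $p_i(t)=\mathbb P(\omega\in\cdot\mid\mathcal G_i(t))$ for all finite $t$.
- **(S2)** The inequalities of Lemma 1 hold, including (c) if the environment satisfies (R2).

Every society induces a system, since $\mathcal G_i(t)$ is part of the agent's information and determines her belief.

In any system, the martingale $p_i(t)$ converges to $p_i=\mathbb P(\omega\in\cdot\mid\mathcal G_i(\infty))$. Let $C_i$ be the set of actions that $i$ takes infinitely often. Let $V^*=\mathbb E\,u(a^*(\omega),\omega)$, and let $\gamma>0$ be a lower bound on the loss from any incorrect action in any state.

**Lemma 2.** *Every system has the following properties.*

(a) *The number $V=\mathbb E\,U(p_i)=\lim_t\mathbb E\,u(a_i(t),\omega)$ does not depend on $i$.*

(b) *There is a random region $Z$ such that, for every $i$, almost surely $Z$ is a function of $X_i(\infty)$ and $p_i\in Z$. Under (R2), $Z$ can be chosen among the sets $D_a$.*

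(c) $\mathbb P\big(C_i=\{a^*(\omega)\}\text{ for all }i\big)\ge1-|A|(V^*-V)/\gamma$.

**Proof.** *(Part a)* Put $V_i=\mathbb E\,U(p_i)$. By (S2), regrets tend to zero in mean and almost surely. Hence $\mathbb E\,u(a_i(t),\omega)\to V_i$, and $C_i\subseteq c(p_i)$ almost surely. If $j\in N(i)$, each $a_j(t)$ is $\mathcal G_i(\infty)$-measurable, so $V_i\ge V_j$. Strong connectivity gives equality.

*(Part b)* For an action $a$, let $\alpha_j^a$ equal $a$ if $a\in C_j$, and $\min C_j$ otherwise. It is $\mathcal G_j(\infty)$-measurable and lies in $c(p_j)$, so
$$\mathbb E\,u(\alpha_j^a,\omega)=V.\tag{5}$$
If $j\in N(i)$, it is also $\mathcal G_i(\infty)$-measurable, and (5) forces $\alpha^a_j\in c(p_i)$ almost surely. Consequently,
$$C_j\subseteq c(p_i)\quad\text{for all }j\in N(i).\tag{6}$$

Suppose $i$ takes only $a$ from period $T$ onward and $b\in c(p_i)\setminus\{a\}$. Then the event in Lemma 1(b) occurs for all large $t$. By Fatou's lemma this has probability at most $|A|^T\rho(\varepsilon)$ for every $\varepsilon$, and so is null. Thus $C_i=\{a\}$ implies $c(p_i)=\{a\}$ almost surely. By (6) and strong connectivity, almost surely
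$$C_i=\{a\}\text{ for some }i\quad\Longrightarrow\quad C_i=\{a\}\text{ for all }i.\tag{7}$$
On this event, set $Z=D_a$.

Otherwise every $C_j$ has at least two elements. If $j\in N(i)$, then (6) places $p_i$ and $p_j$ in a common convex set $D_a\cap D_b$ with $a\ne b$. So all final beliefs lie in one component of $\mathcal T$. Let $Z$ be its convex hull. In both cases, $(C_i,p_i)$ determines $Z$ for every $i$.

Under (R2), the same Fatou argument applied to Lemma 1(c) gives $C_i=c(p_i)$. By (6), all the sets $C_i$ then coincide, and we take $Z=D_{\min C_i}$ instead.

*(Part c)* By (5), $\gamma\,\mathbb P(a\in C_i,\ a\ne a^*(\omega))\le V^*-V$. Sum over $a$ and apply (7). ∎

### A.3. A Compact Space of Limits

Let $H$ be the graph on $\{0,1,2,\dots\}$ in which every vertex observes itself, every $n\ge1$ observes $n-1$, and every multiple $n$ of $L$ also observes $n+L$. It is strongly connected. A *ray* is a system on $H$ that also satisfies:

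- **(S3)** For all $n<n'$, all finite $t$, and all continuous $[0,1]$-valued $\phi,\psi$,
$$\big|\operatorname{Cov}\big(\phi(X_n(t)),\psi(X_{n'}(t))\mid\omega\big)\big|\le\beta\big((n'-n)/L^2-3L-2t\big).$$

Rays are laws on a compact metrizable product space, and we use the weak topology. The *shift* $\theta$ deletes vertices $0,\dots,L-1$ and relabels $n+L$ as $n$. It is continuous.

**Lemma 3.** *The set $\mathcal R$ of rays with $V\le V_*$ is nonempty and compact, and $\theta(\mathcal R)\subseteq\mathcal R$.*

**Proof.** *(Compactness)* Each requirement is a family of closed conditions on finitely many coordinates. The marginal laws in (S1) are fixed. The rest of (S1) says that
$$\mathbb E\big[(\mathbf 1\{\omega=\omega'\}-p_n(t)(\omega'))\,\phi\big]=0$$
for every $\omega'$ and every continuous function $\phi$ of the variables generating $\mathcal G_n(t)$. Lemma 1(a) bounds the expectations of continuous partial sums. Lemma 1(b) and (c) bound the probabilities of open sets from above. Condition (S3) is closed because the law of $\omega$ is fixed. Finally, $V\le V_*$ means that $\mathbb E\,U(p_0(t))\le V_*$ for every $t$.

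*(Invariance)* Shifting can only shrink a vertex's $\sigma$-algebra, which still determines its belief. So (S1) is preserved. Conditions (S2) and (S3) are inherited, and $V$ is unchanged by Lemma 2(a).

*(Nonemptiness)* For each $m$, take a society with diameter at least $m$ and $V\le V_*+1/m$. It contains a shortest directed path $i_0,\dots,i_m$, with $i_{r+1}\in N(i_r)$.

Define a map $\iota$ from $\{0,\dots,mL\}$ to the agents as follows. Set $\iota(rL)=i_r$. Let $\iota((r+1)L),\iota((r+1)L-1),\dots,\iota(rL)$ be a directed path from $i_{r+1}$ back to $i_r$, repeating agents so that its length is exactly $L$. The map $\iota$ preserves observation.

Local connectivity gives $r'-r\le L\,d(i_r,i_{r'})$ for $r<r'$. Also, $\iota(n)$ is within distance $L$ of $i_{\lfloor n/L\rfloor}$. Hence, for $n<n'$,
$$d(\iota(n),\iota(n'))\ge(n'-n)/L^2-3L.$$

Give vertex $n\le mL$ the variables of agent $\iota(n)$, and give later vertices arbitrary constant values. Conditions (S1) and (S2) hold at all vertices below $mL$. An agent's $X_i(t)$ is a function of the variables $(s_j,y_j,\xi_j)$ with $d(i,j)\le t$. If two such balls are disjoint, we can condition on $\omega$, integrate out their independent signals and randomization devices, and apply (1). This proves (S3) below $mL$. When the balls meet, its right side equals one.

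Any subsequential weak limit as $m\to\infty$ satisfies all the closed conditions above, and so belongs to $\mathcal R$. ∎

### A.4. Proofs of Theorems 3 and 1

We use Birkhoff's recurrence theorem: a continuous self-map $\theta$ of a nonempty compact metric space has a point $P$ with $\theta^{n_k}P\to P$ for some $n_k\to\infty$ (Furstenberg, 1981, Chapter 1).

**Lemma 4.** *There are random variables $(\omega,Z,\ell,p)$, where $Z$ is a region and $(\omega,\ell)$ has the law of $(\omega,\ell(s))$, such that:*

(i) $p=\mathbb P(\omega\in\cdot\mid Z,\ell,p)$;

(ii) *$Z$ and $(\ell,p)$ are independent given $\omega$;*

(iii) *$p\in Z$ almost surely, and $\mathbb E\,U(p)\le V_*$.*

*Under (R2), $Z$ takes values among the sets $D_a$.*

**Proof.** Work in a recurrent point of $\mathcal R$, and let $Z$ be given by Lemma 2(b). Put $J=\sup_{n,t}\mathbb E\|p_n(t)\|^2$, using the Euclidean norm.

For each $m$, choose $n$ and $t_m$ with $\mathbb E\|p_n(t_m)\|^2>J-1/m$. By recurrence, infinitely many vertices $j$ satisfy this inequality with the same $t_m$. For each of them, orthogonality of martingale increments gives
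$$\mathbb E\|p_j-p_j(t_m)\|^2=\mathbb E\|p_j\|^2-\mathbb E\|p_j(t_m)\|^2<1/m.\tag{8}$$

Since $Z$ is a function of $X_0(\infty)$, each indicator $\mathbf 1\{Z=K\}$ can be approximated in $L^1$ by continuous $[0,1]$-valued functions of $X_0(t)$ with $t$ finite. So (S3) implies that, for fixed $m$ and continuous $\psi$,
$$\operatorname{Cov}\big(\mathbf 1\{Z=K\},\psi(\ell_j,p_j(t_m))\mid\omega\big)\to0\quad\text{as }j\to\infty.\tag{9}$$

Fix a dense sequence of continuous functions on $\Delta\Omega\times\Delta\Omega$. Choose $j_m$ satisfying (8), large enough that the covariance in (9) has absolute value below $1/m$ for all $K$, all $\omega$, and the first $m$ functions.

Along a subsequence, $(\omega,Z,\ell_{j_m},p_{j_m})$ converges in law to some $(\omega,Z,\ell,p)$. Properties (i) and (iii) hold for every term, by Lemma 2, and are closed under weak limits. By (8), replacing $p_{j_m}$ with $p_{j_m}(t_m)$ does not change the limit. The choice of $j_m$ then gives (ii). ∎

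**Proof of Theorem 3.** *(Lower bound)* Take the variables in Lemma 4. Let $\nu_\omega$ be the law of $Z$ given $\omega$. Let $\Pi$ be the partition of $\Omega$ into sets on which $\nu_\omega$ is the same, with distinct cells having distinct laws. Write $\Pi(\omega)$ for the cell containing $\omega$.

We first apply the double Markov argument from information theory (see Csiszár and Körner, 2011). By (i), $\omega$ and $Z$ are independent given $(\ell,p)$. Together with (ii), this gives, for every region $K$,
$$\nu_\omega(K)=\mathbb P(Z=K\mid\omega,\ell,p)=\mathbb P(Z=K\mid\ell,p)\quad\text{almost surely}.$$
Thus $\Pi(\omega)$ is almost surely a function of $(\ell,p)$. By (i) and the tower property,
$$\mathbb E[p\mid Z,\ell,\Pi(\omega)]=\mathbb P(\omega\in\cdot\mid Z,\ell,\Pi(\omega))=(\mu_{\Pi(\omega)})_\ell.\tag{10}$$
The last equality is Bayes' rule, using that $Z$ and $\ell$ are independent given $\omega$ and that $\nu_\omega$ is constant on each cell.

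Because $p\in Z$ and $Z$ is closed and convex, the left side of (10) belongs to $Z$. For a cell $E$, choose a region $K$ with $\mathbb P(Z=K\mid\omega\in E)>0$. Given $\omega\in E$, the variables $Z$ and $\ell$ are independent. Therefore $(\mu_E)_s\in K$ for almost every $s$, and $E$ is a trap.

Finally, $\mathbb E[p\mid\omega\in E]=\mu_E$ by (10). Jensen's inequality gives
$$V_*\ge\mathbb E\,U(p)\ge W(\Pi).$$

*(Upper bound)* Let $\Pi'$ be a partition into stationary sets, with an action $a_E$ for each cell as in Definition 1. On an infinite undirected line, give each agent the side information $y_i=\Pi'(\omega)$, which satisfies (1). Let everyone play $a_{\Pi'(\omega)}$ after every history.

Whatever an agent does, her belief in cell $E$ remains $(\mu_E)_{s_i}\in D_{a_E}$. So this is an equilibrium. Averaging over the signal gives $\mu_E\in D_{a_E}$, and hence the payoff is $W(\Pi')$.

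*(Regular environments)* It remains to show that the cells of $\Pi$ are stationary.

Under (R1), the compact convex sets $D_a\cap D_b$ are pairwise disjoint. The nonempty ones are the components of $\mathcal T$, so every region lies inside some $D_a$.

Under (R2), the region $K$ chosen above is already some $D_a$.

Under (R3), the closed set $K$ contains a vertex of $\Delta\Omega$. By Assumption 1(i), no vertex lies in $\mathcal T$. Vertices are extreme points, so none lies in the convex hull of $\mathcal T$ either. Hence $K$ is some $D_a$. ∎

**Proof of Theorem 1.** If $a^*$ is constant on every stationary set, each partition into stationary sets has value $V^*$. Theorem 3 gives $V_*=V^*$, and Lemma 2(c) shows that learning is guaranteed.

Conversely, suppose $a^*$ is not constant on a stationary set $E$. Partition $\Omega$ into $E$ and singletons. In the equilibrium constructed for the upper bound, all agents are wrong forever with probability at least $\min_\omega\mu(\omega)$. ∎

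## B. Applications

**Proof of Proposition 1.** Write $m_\omega(s)=\mu(\omega)w(\omega)f(s\mid\omega)$. Suppose $E$ is stationary with action $a$ and contains a state $\omega$ with $a^*(\omega)=b\ne a$. Then, almost everywhere,
$$m_\omega\le\sum_{\omega'\in E\cap\Omega_b}m_{\omega'}\le\sum_{\omega'\in E\cap\Omega_a}m_{\omega'}\le\sum_{\omega'\in\Omega_a}m_{\omega'},$$
so (2) fails.

Conversely, suppose (2) fails for $(\omega,a)$. Then $\Omega_a$ is nonempty, and $\Omega_a\cup\{\omega\}$ is a stationary set on which $a^*$ is not constant. Theorem 1 completes the proof. ∎

**Proof of Theorem 2.** *(Part a)* Assumption 1, (R2), and (2) all hold. Apply Proposition 1.

*(Part b)* The first action is the almost surely unique maximizer of $f(s\mid\cdot)$. Let $\pi_\omega$ be its law in state $\omega$. If action $a$ is used with positive probability, then $\pi_a(a)>\pi_\omega(a)$ for all $\omega\ne a$. At least two actions are used, since no density exceeds another almost everywhere. When $k\le3$, every pair of states includes one of these actions, so the laws $\pi_\omega$ are distinct.

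By the law of large numbers, an agent with many neighbors identifies the state from their first actions with high probability. Since $V\ge\mathbb E\,U(p_i(2))$, we have $V\to1$ uniformly as the maximum degree grows. By part (a), $V\to1$ uniformly as the diameter grows. Connected graphs with bounded degree and bounded diameter have bounded size. So $V\to1$ uniformly as the size grows, and Lemma 2(c) applies.

*(Part c)* In state 2, draw the following variables independently:

- $\lambda$, equal to $1.03$ with probability $1/4$ and to $0.99$ otherwise;
- $r$, uniform on $\{-0.3,-0.1,0.1,0.3\}$;
- $\eta_1,\eta_3,\eta_4,\dots,\eta_k$, each uniform on $[-0.001,0.001]$.

The signal is the vector
$$s^1=\lambda+\eta_1,\quad s^2=1,\quad s^3=1+r+\eta_3,\quad s^4=1-r+\eta_4,\quad s^j=1+\eta_j\ \ (j\ge5).$$
Every coordinate is positive and has mean one. Define the signal's law in state $\omega$ to have density $s^\omega$ with respect to its law in state 2. Likelihood ratios are bounded, and private beliefs have a density. The signal determines $\lambda$ and $r$. In all states in $E=\Omega\setminus\{3,4\}$, the variable $r$ is uniform and independent of $\lambda$.

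*Period 1.* Each agent chooses 3 if $r>0$ and 4 otherwise, because $1.099>1.031\ge\max_{\omega\in E}s^\omega$. Action 3 has probability $0.6$ in state 3, $0.4$ in state 4, and $0.5$ in every other state.

*The leaves in period 2.* A leaf who saw the center choose 3 puts weights $1.2s^3$ and $0.8s^4$ on states 3 and 4, and weight $s^\omega\le1.031$ on each $\omega\in E$. Both $1.2\times0.899$ and $0.8\times1.299$ exceed $1.031$. So she chooses 4 if $r=-0.3$ and 3 otherwise. The case in which she saw 4 is symmetric. Her first two actions thus depend only on her own $r$ and the center's first action.

*The center in periods 2 and 3.* It follows that the center's observations of the leaves are equally likely in all states of $E$. In both periods, her belief conditional on $E$ is proportional to her own $(s^\omega)_{\omega\in E}$. By the law of large numbers, her posterior probability of $E$ converges in probability to $\mathbf 1\{\omega\in E\}$ as $n\to\infty$. With probability tending to one, in each of these periods she therefore chooses 1 exactly when $\omega\in E$ and her $\lambda$ equals $1.03$.

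*The leaves in periods 3 and 4.* Consider a leaf who has seen the center play $(a,1)$ or $(a,1,1)$, where $a\in\{3,4\}$. Her signal affects these actions only through her own $r$, which takes four values, each with positive probability in every state. Conditional on her signal, the likelihood of either history thus converges, uniformly, to
$$1.03/8\ \text{ in state }1,\qquad 1/8\ \text{ in the other states of }E,\qquad 0\ \text{ in states }3,4.$$
Now $1.03s^1\ge1.03\times0.989>1.001\ge s^\omega$ for all $\omega\in E\setminus\{1\}$. For large $n$, she chooses 1 after either history, whatever her signal.

*Later periods.* Suppose the center chooses 1 in periods 2 and 3. She knows that all leaves will choose 1 in period 3, so their actions teach her nothing and she chooses 1 again in period 4. So do the leaves. From then on, every observed action is one that its observer expected with certainty. By induction, beliefs remain unchanged and everyone chooses 1 forever.

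In state 2, this event has probability tending to $1/4$. State 2 has prior probability $1/k$, which gives the stated bound. ∎
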